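# Vertex-failure connectivity oracles below the $md$ preprocessing barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic connectivity oracle for $d\le d_\star$ vertex failures with $\tilde O(m)$ space, $\tilde O(d^2)$ update time, $O(d)$ query time and $\tilde O(m\,d_\star^{\omega/3})$ preprocessing time. Previous oracles with these space, update and query bounds needed $\tilde O(m\,d_\star)$ preprocessing time, which is conditionally optimal for combinatorial algorithms. We also improve the space and preprocessing bounds of fully dynamic sensitivity oracles for subgraph connectivity.

## 1. Introduction

A *vertex-failure connectivity oracle* preprocesses an undirected graph $G$ with $n$ vertices and $m$ edges, together with a bound $d_\star\le n$. An update specifies a set $D$ of $d$ failed vertices, where $1\le d\le d_\star$. Each subsequent query asks whether two vertices are connected in $G-D$.

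We use a word RAM with $\Theta(\log n)$-bit words, and space means the size of the stored oracle. If $m<n$, read $m$ as $n$.

Throughout, $\omega\in[2,3]$ is any constant such that the integer product of two $t\times t$ zero-one matrices can be computed deterministically in $O(t^\omega)$ time. One may take $\omega=2.372$ [ADW+25]. By the recent bound of [Ope26], one may take any $\omega>9/4$.

### Previous work and new results

| Deterministic oracle | Space | Preprocessing | Update | Query |
|---|---|---|---|---|
| Duan–Pettie [DP20] | $O(md_\star\log n)$ | $O(mn\log n)$ | $O(d^3\log^3n)$ | $O(d)$ |
| Long–Saranurak [LS22] | $O(m\log^*n)$ | $m^{1+o(1)}+\tilde O(md_\star)$ | $d^2n^{o(1)}$ | $O(d)$ |
| Long–Wang [LW24] | $O(m\log^3n)$ | $m^{1+o(1)}+O(md_\star\log^3n)$ | $O(d^2(\log^7n+\log^5n\log^4d))$ | $O(d)$ |
| Bhattacharya et al. [BFSW26] | $O(m\log^3n)$ | $O(md_\star\log^3n)$ | $O(d^2\log^3n\log^4(d\log n))$ | $O(d)$ |
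| **Theorem 1** | $O(m\log^2n\log 2d_\star)$ | $O(md_\star^{\omega/3}\log^3n)$ | $O(d^2\log^3n)$ | $O(d)$ |

**Theorem 1.** There is a deterministic vertex-failure connectivity oracle with $O(md_\star^{\omega/3}\log^3n)$ preprocessing time, $O(m\log^2n\log 2d_\star)$ space, $O(d^2\log^3n)$ update time and $O(d)$ query time.

The preprocessing time is $\tilde O(md_\star^{0.791})$ using [ADW+25], and $\tilde O(md_\star^{3/4+\varepsilon})$ using [Ope26]. This improves on [LW24] and on the current best oracle [BFSW26] by a polynomial factor in $d_\star$. The update time also improves, and space and query time are no worse. As usual, $m$ can be replaced by $\min\{m,n(d_\star+1)\}$ after $O(m)$ time [NI92].

Long and Saranurak [LS22] proved that preprocessing time about $md_\star$ is conditionally necessary for algorithms that do not use fast matrix multiplication. Theorem 1 shows that this restriction is essential. We do not claim that the exponent $\omega/3$ is optimal.

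Two other kinds of oracle are incomparable with ours. The algebraic oracles of [BS19, LW24] take about $n^\omega$ preprocessing time and up to $n^2$ space. They preprocess faster than ours only when $md_\star^{\omega/3}$ exceeds about $n^\omega$. The oracles of [LLPSW26] have update time independent of $n$, but preprocessing time exponential in $d_\star$.

In the *fully dynamic* problem, $n_{\rm off}$ vertices are initially off, and an update switches the states of $d\le d_\star$ vertices. Improving on [HKP23], Long and Wang [LW24] obtained:

- space $\tilde O(\min\{m(n_{\rm off}+d_\star),n^2\})$;
- preprocessing time $m^{1+o(1)}+\tilde O(\min\{m(n_{\rm off}+d_\star),n^\omega\})$;
- update time $O(d^2\log^7n)$ and query time $O(d)$.

Let $m_{\rm off}\le m$ be the number of edges with an endpoint that is initially off.

**Theorem 2.** There is a deterministic fully dynamic oracle with $O(d^2\log^3n)$ update time, $O(d)$ query time, space
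$$\tilde O\big(m+\min\{d_\star m_{\rm off}+n_{\rm off}^2,\ n\,n_{\rm off}\}\big),$$
and preprocessing time
$$\tilde O\big(md_\star^{\omega/3}+d_\star m_{\rm off}+\min\{m_{\rm off}n_{\rm off},\ m_{\rm off}n_{\rm off}^{(\omega-1)/2}+n_{\rm off}^{\omega}\}\big).$$

For example, if $m=O(n)$, $n_{\rm off}=\sqrt n$ and $d_\star=O(1)$, the space drops from $\tilde O(n^{3/2})$ to $\tilde O(n)$.

### Approach and credit

The hierarchy of [DP20] reduces the problem to representing hyperedges by graph gadgets. From [LS22], which builds on [DP20], we take the following dichotomy. A hyperedge whose vertex pairs are mostly stored already gets a dense gadget. A hyperedge with many new pairs gets a sparse gadget, which is repaired after failures. Subtracting dense gadgets as low-rank matrices comes from [LS22, LW24].

Enumerating the pairs of every hyperedge costs a factor $d_\star$. Our contribution is Theorem 3, which avoids this enumeration. We show that every hyperedge either quickly finds enough new pairs or, after losing few vertices on average, falls into one of two cases:

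- It lies in a dense block, which matrix multiplication can handle.
- It lies in a set that few failures cannot separate, so its pairs need not be counted.

### Tools

We use the following results, all deterministic.

- **Steiner forests** [BFSW26, Theorem 1.1]. Given $U\subseteq V(G)$, in $O(m\alpha(n))$ time one can find a set $X$ with $|X|\le|U|/2$ and a forest $T\subseteq G$ of maximum degree at most 4. For each component $C$ of $G-X$, a single tree of $T$ contains $U\cap C$.
- **Sparse certificates** [NI92]. Given a graph $B$ and an integer $f$, in linear time one can find $f+1$ forests in $B$ whose union $B'$ has the following property. For every set $F$ of at most $f$ nodes, $B'-F$ and $B-F$ have the same components.
- **Edge colouring** [COS01]. A bipartite graph with $m$ edges and maximum degree $\Delta$ can be properly edge-coloured with $\Delta$ colours in $O(m\log 2\Delta)$ time.
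- **Static dictionaries** [HMP01]. A set of $P$ keys can be stored in $O(P)$ space, in $O(P\log P)$ time, with constant-time lookup.

We also use constant-time lowest common ancestor queries and standard rectangle-sum structures. On $P$ weighted points, the latter take $O(P\log P)$ space and construction time, and $O(\log P)$ query time.

## 2. Compressing a hypergraph

Consider a hypergraph on at most $n$ vertices, in which hyperedges may repeat. Let $B$ be its bipartite incidence graph, and fix an integer $2\le f=O(n)$. A *failure set* is a set of at most $f$ nodes of $B$, so it may contain both vertices and hyperedges. A vertex set $K$ is *inseparable* if, for every failure set $F$, the set $K\setminus F$ lies in one component of $B-F$.

**Theorem 3.** Suppose all hyperedges have sizes between $2$ and $2f+1$, with total size $M\le n^{O(1)}$. In deterministic time $O(Mf^{\omega/3}\log n+M\log^2n)$ we can compute inseparable sets, called *hubs*, of total size $O(M/f)$, and declare every hyperedge *listed* or *counted*, so that the following hold.

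1. Each listed hyperedge $e$ has a list of $|e|$ pairs from $\binom e2$. Every pair occurs $O(\log^2f)$ times in all lists together.
2. Each counted hyperedge $e$ has a subset $h_e\subseteq e$ that is empty or contained in a hub. Put $P_e=\binom e2\setminus\binom{h_e}2$. The multiset union of the sets $P_e$ has $O(M)$ distinct pairs, and these are output with their multiplicities.

Sections 3 and 4 prove this theorem. Set
$$q=256f,\qquad W=\lceil q^{\omega/3}\rceil .$$
Group the hyperedges into $O(\log f)$ size classes $(s/2,s]$, where $s\le q$ is a power of two. For a given class put $r=\lceil s/W\rceil$. Since $W\ge q^{2/3}$, we have $r\le W$ and $\sqrt s\le W$.

## 3. Lists, blocks and hubs

**Lemma 4.** Given $\mu$ hyperedges of one size class, in $O(\mu s(W+\log^2n))$ time we can compute inseparable hubs of total size at most $\mu s/q$ and give each hyperedge $e$ one of three types.

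- **(L)** It has a list of $|e|$ of its pairs. Every pair occurs $O(\log f)$ times in these lists.
- **(B)** It has a *core* $c_e\subseteq e$ and belongs to one *block*. A block consists of $t\le q$ hyperedges whose cores together contain at most $tr$ vertices.
- **(H)** It has a core $c_e\subseteq e$ that is empty or contained in a hub.

The total *loss* $\sum|e\setminus c_e|$ over types (B) and (H) is $O(\mu W)$. Blocks occur only if $s>8W$.

If $s\le8W$, give every hyperedge type (H) and an empty core. From now on assume $s>8W$.

We describe a *round*. It gives types to all but at most $\mu/2$ hyperedges, which are *deferred*. A round meets the time and loss bounds of the lemma and uses each pair at most twice in lists.

We repeat on the deferred hyperedges, starting afresh each time. After $\log_2 s$ rounds at most $\mu/s$ hyperedges remain, and they receive type (H) and empty cores. Time and loss sum geometrically. The size of the hubs is bounded in Step 3 below.

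### 3.1 Maximum adjacency orders

We need a form of the maximum adjacency argument for graphs [NI92] and hypergraphs (see [CX17]).

Nodes have counters, initially zero, and are visited one at a time. Visiting a node fires some *signals*. Each signal reaches a set of unvisited nodes and adds one to each of their counters. We always visit an unvisited node with the largest counter. Given a threshold $\theta$, cut the visiting order into *runs*: a new run starts at each node whose counter is at most $\theta$ when it is visited. With a bucket queue, all this takes linear time.

**Lemma 5.**

(i) Each node receives at most $\theta$ signals from earlier runs.

(ii) Partition the nodes into $L,S,L'$. Call a signal *crossing* if it is fired from $S$, or if it is fired from one of $L,L'$ and reaches the other. If at most $\theta$ signals are crossing, then no run meets both $L$ and $L'$.

*Proof.* When a run starts, all unvisited nodes have counter at most $\theta$. This gives (i).

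For (ii), let $a$ and $a'$ be the largest counters of unvisited nodes in $L$ and $L'$, taken as zero if there are none. Let $z$ count the crossing signals fired so far. We show by induction that $\min(a,a')\le z$.

Visiting a node of $S$ preserves this. Just before a node of $L$ is visited we have $a\ge a'$, and hence $a'\le z$. The inequality $a'\le z$ then persists until a node of $L'$ is visited, because meanwhile only crossing signals reach $L'$. The symmetric statement also holds, which completes the induction.

In particular, the first node of $L'$ visited after a node of $L$ has counter at most $\theta$, so it starts a new run. The same holds with the two sides exchanged. ∎

### 3.2 Scanning a vertex

At the start of a round, every hyperedge is *open* and has $c_e=e$. It is closed when it receives a type or is deferred.

The procedure $\mathrm{Scan}(v,\mathcal F,\rho,b)$ starts with $Y=\{v\}$ and an empty buffer. It inspects in turn the open hyperedges $e\in\mathcal F$ with $v\in c_e$.

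- If $|c_e\setminus Y|\ge\rho$, it *marks* $e$, *chooses* $\rho$ vertices of $c_e\setminus Y$, and adds them to $Y$. After the $b$-th mark, the scan stops and *succeeds*.
- Otherwise it puts $e$ in the buffer. If now $r\cdot|\text{buffer}|\ge|Y|$, it replaces each buffered core by its intersection with $Y$, closes the buffered hyperedges as a block, and empties the buffer.

If the hyperedges run out before the $b$-th mark, the scan *fails*. It then deletes $v$ from the cores of all open members of $\mathcal F$.

We use only $(\rho,b)=(r,q)$ and $(\rho,b)=(8W,\lceil q/(8W)\rceil)$. In both cases $|Y|\le qr$ before the $b$-th mark. Between inspections we have $r\cdot|\text{buffer}|<|Y|$. These two inequalities give the following facts.

- **(S1)** Each block has $t\le q$ members and at most $tr$ vertices. Trimming a member to $Y$ loses fewer than $\rho\le8W$ vertices.
- **(S2)** A scan makes at most $q$ marks and ends with at most $q$ hyperedges in the buffer. If $\rho=r$ and there are $a$ marks, then $|Y|=1+ar$, so the final buffer has at most $a$ members.

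Define the *cost* of a scan as its number of marks plus its final buffer size. An inspection takes $O(s)$ time. Inspections of hyperedges that enter blocks account for $O(\mu s)$ time and $O(\mu W)$ loss in the whole round. Apart from these, a scan of cost $x$ takes $O(sx)$ time and causes loss at most $x$. We will show that the scans of a round have total cost $O(\mu W)$.

### 3.3 Step 1: reducing the number of vertices

Let $\mathcal F$ consist of all $\mu$ hyperedges. Run $\mathrm{Scan}(v,\mathcal F,r,q)$ for every vertex $v$ that occurs in them.

Whenever $e$ is marked, give it the $r$ pairs $\{v,w\}$, where $w$ ranges over the chosen vertices. At its $W$-th mark, $e$ has $rW\ge|e|$ pairs. Keep $|e|$ of them and close $e$ with type (L). A pair is handed out at most twice, once from each endpoint.

There are at most $\mu W$ marks, so by (S2) the total cost is at most $2\mu W$. Open cores now contain only vertices whose scans succeeded. The number $\nu$ of these vertices satisfies
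$$\nu q\le\mu W. \tag{1}$$

### 3.4 Step 2: placing the cores in robust sets

Each hyperedge deferred in this step receives one of its vertices as its *centre*. For a failure set $F$, let $F^*$ consist of the vertices in $F$ and the centres of the hyperedges in $F$, using all centres assigned during the round. Then $|F^*|\le f$.

Call a vertex set $R$ *robust* if, for every failure set $F$, the set $R\setminus F^*$ lies in one component of $B-F$.

An *instance* $(\mathcal F,R,X)$ consists of a robust set $R$, a set $X$ disjoint from $R$, and a family $\mathcal F$ of open hyperedges whose cores lie in $R\cup X$. We start with all open hyperedges, $R=\emptyset$, and $X$ equal to the $\nu$ successful vertices. An instance with $X=\emptyset$ is a *leaf*. Any other instance is processed as follows.

**(a) Initial sets.** For each $x\in X$, run $\mathrm{Scan}(x,\mathcal F,8W,\lceil q/(8W)\rceil)$. Defer every marked hyperedge immediately, with centre $x$. If the scan succeeds, designate $q$ of its chosen vertices as the *out-neighbours* of $x$.

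If $x\notin F^*$, no hyperedge centred at $x$ is in $F$. So $x$ is connected in $B-F$ to each of its out-neighbours outside $F^*$.

Let $\Gamma$ be the simple undirected graph on $X$ that joins each vertex to its out-neighbours in $X$. Apply Lemma 5 with $\theta=f$, where each vertex fires one signal to its neighbours in $\Gamma$. By (i), at most $f|X|$ edges join different runs.

Every run is robust. Indeed, apply (ii) with $S=F^*\cap X$ and with $L$ any component of $\Gamma-S$. It shows that the vertices of a run outside $F^*$ are connected in $\Gamma-S$, and hence in $B-F$.

Let $K_1,\dots,K_c$ be the runs of size at least $q/2$. Among the other vertices whose scans in (a) succeeded, add to $R$ those with more than $f$ out-neighbours in $R$, and call the result $K_0$. This set is robust, since each added vertex has an out-neighbour in $R\setminus F^*$.

Let $\Lambda$ be the set of remaining successful vertices. Each of them has at least $q-f-q/2\ge q/4$ edges to other runs. Therefore
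$$|\Lambda|\le \frac{8f|X|}{q}=\frac{|X|}{32},\qquad 3fc\le\frac{6f|X|}{q}\le\frac{|X|}{32}. \tag{2}$$
All open cores lie in the disjoint union $K_0\cup\dots\cup K_c\cup\Lambda$.

**(b) Trying to split.** Initially all open members of $\mathcal F$ are unassigned. For $i=1,\dots,c$, start with $Z_i=\emptyset$. For each $u\in K_i$, go through the unassigned $e$ with $u\in c_e$.

- If $c_e\subseteq K_i\cup Z_i$, assign $e$ to $\mathcal F_i$.
- Otherwise pick $x\in c_e\setminus(K_i\cup Z_i)$ and add it to $Z_i$. Assign $e$ to a new *link* $(u,e,x)$, and move on to the next $u$.

Different links have different $u$ and different $e$. Let $\mathcal F_0$ consist of the hyperedges left unassigned. Let $Z_0$ consist of $\Lambda$ and the first entries of all links. A core in $\mathcal F_0$ can contain $u\in K_1\cup\dots\cup K_c$ only if $u$ started a link. Thus $(\mathcal F_i,K_i,Z_i)$ is an instance for every $0\le i\le c$.

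If there are at most $|X|/8$ links, close their hyperedges with type (H) and empty cores, and recurse on these instances. In this case
$$\sum_{i=0}^c|Z_i|\le |X|/4+|\Lambda|\le|X|/2. \tag{3}$$
Otherwise perform (c), discard the assignments, and repeat (b).

**(c) Merging.** For each $x$ that ends a link, put
$$J_x=\{i\ge1:x\in Z_i\}\cup\{i\ge0:x\in K_i\}.$$
Apply Lemma 5 to the nodes $0,\dots,c$, starting at $0$, with $\theta=3f$. There is one signal for each $x$. It is fired by the first visited member of $J_x$ and reaches the other members. Replace the sets in each run by their union. The union containing $K_0$ is the new $K_0$. The inequalities (2) remain true.

*The unions are robust.* Fix $F$. Call $x$ *bad* if $x\in F^*$, or if some link $(u,e,x)$ has $u\in F^*$ or $e\in F$. At most $3f$ vertices are bad. If $x$ is not bad, then for every $i\in J_x$ the set $K_i\setminus F^*$ is nonempty and lies in the component of $x$ in $B-F$.

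Given a component of $B-F$, let $L$ consist of the indices $i$ for which $K_i\setminus F^*$ meets it. Only the signals of bad vertices cross between $L$ and its complement. By Lemma 5(ii), every run lies inside $L$ or outside $L$. This proves robustness.

*Step (c) occurs $O(\log n)$ times per instance.* The sum $\sum_x(|J_x|-1)$ is at least the number of links minus $|\Lambda|$. Let $J'_x$ consist of the members of $J_x$ in the same run as its first visited member. Lemma 5(i) and (2) give
$$\sum_x(|J'_x|-1)\ge |X|/8-|\Lambda|-3fc\ge|X|/16.$$
Remove one index from each $J'_x$: the index $0$ if present, and otherwise the index of a largest set. For each remaining pair $(x,i)$, the set $K_i$ either joins $K_0$ or merges into a set at least twice its size.

Charge $(x,i)$ to $x$ if $x\in K_i$. Otherwise charge it to the vertex $u\in K_i$ whose link put $x$ into $Z_i$. Each vertex is charged at most twice. So at least $|X|/32$ vertices of $X$ either join $K_0$ or see their set double. This happens to a given vertex at most $1+\log_2 n$ times, which proves the claim. (A similar doubling argument appears in the cut-matching game of [LW24].)

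**Accounting for Step 2.** By (3), the recursion has depth $O(\log n)$, and the sum of $|X|$ over all instances is at most $2\nu$. Together with (1), this gives the following bounds.

- The scans have total cost $O(\nu q)=O(\mu W)$.
- Emptying the cores of link hyperedges loses $O(\nu s)=O(\mu W)$ vertices.
- Since $q>8W$, at most $2\nu\lceil q/(8W)\rceil\le\nu q/(2W)\le\mu/2$ hyperedges are deferred.
- The sets $R$ of the leaves have total size at most $2\nu$, because $\sum_i|K_i|\le|R|+|X|$ in each instance.

Apart from the scans, (a) takes $O(s|\mathcal F|+q|X|)$ time. Each execution of (b) and (c) takes $O(s|\mathcal F|+|X|)$ time, using arrays for membership tests. The set $R$ is passed on without copying, since a core vertex is in $R$ exactly when it is not in $X$. Families at the same recursion depth are disjoint. Hence Step 2 takes $O(\mu s(W+\log^2n))$ time.

### 3.5 Step 3: from robust sets to hubs

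For each leaf $(\mathcal F,R,\emptyset)$, run $\mathrm{Scan}(v,\mathcal F,r,q)$ for every $v\in R$. This time marked hyperedges stay open. The successful vertices form the hub of the leaf. All remaining open cores lie in this hub, and we close their hyperedges with type (H). Over all leaves, the scans cost $O(\nu q)=O(\mu W)$.

A successful vertex $v$ has $q>2f$ paths $v,e,w$ in $B$, with distinct hyperedges $e$ and distinct vertices $w\in R$. For any failure set $F$, one of these paths has $e\notin F$ and $w\notin F^*$. So if $v\notin F$, then $v$ is connected in $B-F$ to $R\setminus F^*$. Since $R$ is robust, the hub is inseparable.

Each successful vertex marks $q$ of its incidences with $\mathcal F$, so the hub has size at most $s|\mathcal F|/q$. A hyperedge that reaches a leaf is not deferred, so it reaches at most one leaf over all rounds. This bounds the total size of the hubs and proves Lemma 4. ∎

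## 4. Proof of Theorem 3

Apply Lemma 4 to each size class. Hyperedges of type (L) are listed, and all others start *active*. Put $h_e=\emptyset$ for type (B) and $h_e=c_e$ for type (H).

An active hyperedge $e$ may *claim* a pair of $P_e$ that has not yet been claimed. After $|e|$ claims it stops being active and becomes listed, with the claimed pairs as its list. All claimed pairs are kept in one balanced search tree.

We will reach a state in which, for every active $e$, every pair of $P_e$ has been claimed by some hyperedge. The hyperedges still active are then declared counted. At most $M$ pairs are claimed, which gives the bound in item 2. Each pair occurs in lists $O(\log f)$ times per size class and at most once through claiming, which gives item 1.

It remains to make the claims and compute the multiplicities in $O(MW\log n)$ time.

**Pairs not inside the core.** A hyperedge $e$ has at most $s|e\setminus c_e|$ such pairs, so there are $O(MW)$ in total. We enumerate them and make all possible claims. This completely handles type (H).

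**Pairs inside the cores of a block.** Consider a block with $t$ hyperedges and vertex set $Y$, where $|Y|\le tr$. Since $r\le2s/W$ and $s,t\le q$,
$$r^2t^\omega\le\frac{4s^2}{W^2}\,t\,q^{\omega-1}\le 4ts\,\frac{q^\omega}{W^2}\le4tsW. \tag{4}$$
So we can afford $O(r^2)$ products of $t\times t$ matrices. We must also find claimants quickly and keep the products correct as hyperedges become inactive.

For each $v\in Y$, split the block hyperedges whose cores contain $v$ into groups of size $W$, with at most one smaller group. Call each group a *row* of $v$. There are at most $|Y|+ts/W\le2tr$ rows, and each hyperedge lies in at most $s$ rows.

We distribute the rows among $r$ *chunks*. Let $\ell_{ej}$ be the number of rows in chunk $j$ that contain $e$, and let $\ell_e=\sum_j\ell_{ej}$. Insert the rows one at a time, putting row $g$ in a chunk $j$ that minimizes $\sum_{e\in g}\ell_{ej}$. This takes $O(tsr)=O(tsW)$ time.

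Let $\Phi_e=\sum_j(\ell_{ej}-\ell_e/r)^2$. Putting $g$ in chunk $j$ increases $\sum_e\Phi_e$ by
$$\sum_{e\in g}\big(2\ell_{ej}+1-(2\ell_e+1)/r\big).$$
The average of this expression over $j$ is at most $|g|$, and we choose a minimizer. So in the end $\sum_e\Phi_e\le ts$. By Cauchy–Schwarz,
$$\sum_e\max_j\ell_{ej}\le\sum_e\big(s/r+\sqrt{\Phi_e}\big)\le tW+t\sqrt s\le2tW. \tag{5}$$

Now process the chunks in turn. For each row $g$ of the current chunk and each $w\in Y$, compute
$$A(g,w)=|\{e\in g: e\text{ is active and }w\in c_e\}|.$$
This is a matrix product with inner dimension $t$. A chunk with $x$ rows needs at most $\lceil x/t\rceil r$ products of $t\times t$ matrices. All chunks together need at most $3r^2$.

Go through the entries. Suppose $g$ is a row of $v\ne w$, the entry $A(g,w)$ is positive, and $\{v,w\}$ is unclaimed. Using the incidence matrix of the block, find an active $e\in g$ with $w\in c_e$ in $O(W)$ time, and let $e$ claim the pair. If $e$ becomes inactive, subtract its contribution from $A$ at once. In chunk $j$ this takes $O(s\ell_{ej})$ time.

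There are at most $ts$ claims. Each hyperedge becomes inactive at most once, so by (5) all subtractions take $O(tsW)$ time. There are $O(r^2t^2)$ dictionary lookups. By (4), the block takes $O(tsW\log n)$ time.

Suppose $e$ is still active at the end, and $v,w\in c_e$ are distinct. Let $g$ be the row of $v$ that contains $e$. Then $A(g,w)$ was positive when it was examined, so $\{v,w\}$ has been claimed, as required.

**Multiplicities.** After all claims are made, enumerate again the pairs not inside cores, this time for counted hyperedges only. In each block, multiply the incidence matrix of the counted cores by its transpose. The off-diagonal entries of this $|Y|\times|Y|$ product are the remaining multiplicities. It needs at most $r^2$ products of $t\times t$ matrices, so (4) applies again.

Finally, $\sum ts\le2M$ over all blocks. This proves Theorem 3. ∎

## 5. Proof of Theorem 1

### 5.1 The hierarchy

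We build the hierarchy of [DP20] from the forests of [BFSW26]. Set $X_0=V(G)$, and obtain $(X_i,T_i)$ from the terminal set $X_{i-1}$. Then $X_p=\emptyset$ for some $p=O(\log n)$. Put $S_i=X_i\cup\dots\cup X_p$.

For $1\le i\le p$, the *pieces of level $i$* are the components of $G-S_i$. Pieces form a rooted forest, in which the parent of a piece is the piece of the next level that contains it. A piece counts as its own ancestor.

A vertex of $S_{i-1}\setminus S_i$ has *level* $i$, and its *home* is the level-$i$ piece containing it. The level-$i$ vertices with a common home belong to $X_{i-1}$ and are connected in $G-X_i$. Hence they lie in one tree of $T_i$.

Let $N(\gamma)$ be the set of neighbours of a piece $\gamma$ outside $\gamma$. A vertex of $N(\gamma)$ has higher level than $\gamma$, so its home is a proper ancestor of $\gamma$.

Order the vertices by decreasing level, then by their tree in the forest $T_i$ of their level, and then by preorder in that tree. Call this order $\pi$. Let $\mathrm{Up}(x)$ be the set of vertices whose homes are ancestors of the home of $x$. If $y\in\mathrm{Up}(x)$, then $\mathrm{Up}(y)$ is a prefix of $\mathrm{Up}(x)$ in the order $\pi$.

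### 5.2 Preprocessing

We build one structure for each power of two $\delta<2d_\star$. An update uses the structure with $d\le\delta<2d$. Fix $\delta$ and put $f=2\delta$.

For each level $i$, let $B_i$ be the bipartite graph joining every level-$i$ piece $\gamma$ to $N(\gamma)$. It has at most $m$ edges. Compute its sparse certificate $B'_i$ for $f$ failures. Let the hyperedge $e_\gamma$ be the neighbourhood of $\gamma$ in $B_i'$. Ignore hyperedges of size at most 1. Call the others *short* if their size is at most $2f+1$, and *long* otherwise.

Apply Theorem 3 to the short hyperedges of each level.

The long hyperedges of a level receive distinct *owners* as follows. Orient each of the $f+1$ forests of $B_i'$ towards its roots, so that every node has out-degree at most $f+1$. Each long hyperedge then has at least $f+1$ incoming edges, and we keep exactly $f+1$ of them. The kept edges form a bipartite graph of maximum degree $f+1$. In a proper $(f+1)$-edge-colouring, any one colour class matches every long hyperedge $e$ to a vertex $o_e\in e$, its owner. Declare $e$ counted with $h_e=e\setminus\{o_e\}$, so that $P_e$ is a star.

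Form a multigraph $H$ from $G$ by adding the following edges, for all levels.

- The *gadget* of a counted hyperedge $e$ is $P_e$.
- Let $e=\{x_1,\dots,x_\ell\}$ be listed. Its $j$-th *cell* $C_j$ consists of $x_j$ and the $j$-th pair of its list. Its gadget has a clique on each set $C_j\cup C_{j+1}$.
- For each hub $K$ and each $x\in K$, join $x$ to the first $\delta+1$ vertices of $K\cap\mathrm{Up}(x)$ in the order $\pi$, or to all of them if there are fewer. Omit loops.

The edges of a hub $K$ are found in $O(|K|(\delta+\log n))$ time by grouping its vertices by home. By Theorem 3, each level contributes $O(m)$ distinct pairs to $H$.

Store the weighted adjacency matrix of $H$, ordered by $\pi$, in a rectangle-sum structure. Also store:

- the hierarchy, with preorder ranks and a table of the pieces containing each vertex;
- the sets $N(\gamma)$, $e$ and $h_e$, sorted by $\pi$;
- the cells, and a search tree that maps each pair to the cells that use it as their pair;
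- the hyperedges owned by each vertex.

One value of $\delta$ takes $O(m\log^2n)$ space and $O(m\delta^{\omega/3}\log^2n+m\log^3n)$ time. Summing over $\delta$ gives the claimed space and preprocessing bounds.

### 5.3 Update

A piece is *affected* if it meets $D$. Each level has at most $d$ affected pieces. A vertex outside $D$ is *exposed* if its home is affected.

**1. Intervals.** At each level $i$, take the at most $d$ trees of $T_i$ that contain the level-$i$ vertices of affected level-$i$ pieces. Cut their preorders before and after each failed vertex, and after the subtree of each child of a failed vertex. Discard the failed vertices.

If two consecutive vertices have no cut between them, their tree path avoids $D$. So each segment is connected in $G-D$. Restrict the segments to level-$i$ vertices. Since degrees are at most 4, this gives $O(d)$ intervals of $\pi$ per level. Altogether we obtain disjoint intervals $I_1,\dots,I_k$, with $k=O(d\log n)$, that cover all exposed vertices.

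**2. Edge counts.** Let $H_D$ be $H$ without the gadgets of affected pieces. Hub edges are never removed. For $a\ne b$, let $w(a,b)\ge0$ be the number of edges of $H_D$ between $I_a$ and $I_b$.

Compute the corresponding table for $H$ with $k^2$ rectangle queries. Subtract the $O(pd^2)$ gadget edges of affected listed hyperedges one by one. An affected counted hyperedge contributes
$$|e\cap I_a|\,|e\cap I_b|-|h_e\cap I_a|\,|h_e\cap I_b|.$$
We find all these intersection sizes with $O(pdk)$ binary searches.

This yields explicit vectors $\alpha_a,\beta_b$ of dimension $O(d\log n)$ such that $w(a,b)=\langle\alpha_a,\beta_b\rangle$ for $a\ne b$. The first $k$ coordinates of $\alpha_a$ form the $a$-th unit vector, and those of $\beta_b$ form column $b$ of the table. Two further coordinates subtract each affected counted hyperedge.

**3. Search.** We find the components of the graph on intervals whose edges are the pairs with $w(a,b)>0$. During a graph search, maintain a balanced binary tree on $1,\dots,k$. Each tree node stores the sum of $\beta_b$ over the undiscovered indices $b$ below it.

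For a discovered index $a$, the inner product of $\alpha_a$ with this sum is positive exactly when $a$ has an undiscovered neighbour below that node. So $O(\log k)$ vector operations suffice to find and remove such a neighbour, or to learn that none exists. The search takes $O(k\log k\cdot d\log n)=O(d^2\log^3n)$ time. Merge the intervals of each component.

**4. Repairs.** For each unaffected long hyperedge whose owner has failed, merge all intervals that it meets. There are at most $pd$ such hyperedges, so this takes $O(pdk\log n)$ time.

Call a cell *dead* if it lies inside $D$, and *live* otherwise. Looking up all pairs of $D$ produces $O(d^2p\log^2 f)$ cells, which include all dead cells. In each unaffected listed hyperedge, consider every maximal sequence of dead cells that has a live cell on both sides. Create a *repair edge* between a surviving vertex of each of these two live cells. With a bit array for $D$, this takes constant time per cell found.

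Locate the endpoints of the repair edges among the intervals by radix sorting them in base $2d$. This needs $O(\log n/\log 2d)$ passes and $O(d^2\log^2n\log 2d)$ time. For each repair edge whose two endpoints lie in intervals, merge those intervals.

All merges are carried out by one connected-components computation. The total update time is $O(d^2\log^3n)$.

### 5.4 Correctness

Write $x\sim y$ if $x$ and $y$ lie in the same interval or in merged intervals.

**Lemma 6.** Two exposed vertices $x,y$ are connected in $G-D$ if and only if $x\sim y$.

*Proof.* Let $F_i$ consist of $D$ and the affected level-$i$ pieces. Then $|F_i|\le f$, and vertices connected in $B_i-F_i$ are connected in $G-D$.

Every interval is connected in $G-D$. So are the surviving vertices of an unaffected hyperedge and, by inseparability, the surviving vertices of a hub. Hence every merge is correct.

For the converse, call a piece *maximal* if it is unaffected and all its proper ancestors are affected. A maximal piece contains no failed or exposed vertex, and all its neighbours are failed or exposed. Every surviving vertex that is not exposed lies in a maximal piece. Thus the maximal pieces are exactly the components of $G$ after deleting all failed and exposed vertices.

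*Claim A. If $\gamma$ is maximal, all vertices of $e_\gamma\setminus D$ are equivalent.*

These vertices are exposed, so they lie in intervals. If $e_\gamma$ is listed, the gadget and the repair edges connect the survivors of all its live cells. If $e_\gamma$ is long, either its owner survives or step 4 merges the intervals that it meets.

Let $e=e_\gamma$ be short and counted, and let $x,y\in e\setminus D$ be distinct. If $\{x,y\}\in P_e$, we are done. Otherwise $x$ and $y$ lie in a common hub $K$. Their homes are both ancestors of $\gamma$, so we may assume $y\in\mathrm{Up}(x)$.

Let $z$ be the first surviving vertex of $K\cap\mathrm{Up}(y)$. It exists because $y$ belongs to this set, and it is exposed because $y$ is. It is among the first $d+1$ vertices of both $K\cap\mathrm{Up}(y)$ and $K\cap\mathrm{Up}(x)$. So the hub edges give $x\sim z\sim y$.

*Claim B. If $\gamma$ is maximal, all vertices of $N(\gamma)\setminus D$ are equivalent.*

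Use downward induction on the level $i$ of $\gamma$. Two such vertices are connected through $\gamma$ in $B_i-F_i$, so they are joined by a simple path in $B_i'-F_i$. Cut this path at its exposed vertices, and consider one subpath, with ends $x'$ and $y'$.

Its interior consists of unaffected level-$i$ pieces, at least one, and of surviving vertices that are not exposed. Their union is connected in $G$. So it lies in one maximal piece $\gamma'$ of level at least $i$, and $x',y'\in N(\gamma')$.

If $\gamma'$ has level greater than $i$, induction gives $x'\sim y'$. Otherwise $\gamma'$ contains no vertex of $S_i$, so the subpath is just $x',\gamma',y'$. Then $x',y'\in e_{\gamma'}$, and Claim A applies. This proves Claim B.

Finally, cut a path from $x$ to $y$ in $G-D$ at its exposed vertices. Each subpath is either an edge of $G$, which belongs to $H_D$, or has its interior in one maximal piece. In the second case its ends are equivalent by Claim B. Hence $x\sim y$. ∎

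### 5.5 Queries

Let $u,v\notin D$. Compute the lowest common ancestors of the home of $u$ with the homes of the $d$ failed vertices. The lowest of those that exist is the lowest affected piece containing $u$. So in $O(d)$ time we either learn that $u$ is exposed or find the maximal piece $\gamma$ containing $u$.

In the second case, compare the first $d+1$ entries of $N(\gamma)$ with the sorted list $D$. If $N(\gamma)\subseteq D$, then $\gamma$ is a component of $G-D$, and we answer whether $v\in\gamma$. Otherwise replace $u$ by a vertex of $N(\gamma)\setminus D$. Treat $v$ in the same way.

Both vertices are now exposed. Find each of them among the $O(d)$ intervals of its level, and apply Lemma 6. The query takes $O(d)$ time. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Build the oracle of Theorem 1 on the subgraph induced by the vertices that are initially on. Append the off vertices to $\pi$, and add their $m_{\rm off}$ incident edges to $H$.

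For each piece $\gamma$, let $O_\gamma$ be its set of off neighbours. Let $A_\gamma$ consist of $\min\{d_\star+1,|N(\gamma)|\}$ of its on neighbours. Give $\gamma$ a second counted gadget, with $e=O_\gamma\cup A_\gamma$ and $h_e=A_\gamma$. This is a subgraph of the gadget of [LW24], which joins $O_\gamma$ to all on neighbours.

**Space and preprocessing.** We have $\sum_\gamma|O_\gamma|\le p\,m_{\rm off}$. So the new gadget edges with one on endpoint number $\tilde O(d_\star m_{\rm off})$, and we enumerate them. There are at most $n_{\rm off}^2$ other distinct new pairs. Every new pair has an off endpoint, so there are also at most $n\,n_{\rm off}$ distinct new pairs in total. This gives the space bound.

Multiplicities of pairs of off vertices can be computed by enumeration in $\tilde O(m_{\rm off}n_{\rm off})$ time. Alternatively, split the pieces by size as in [YZ05]. Enumerate the pairs of pieces with $|O_\gamma|\le z$, and handle the other $\tilde O(m_{\rm off}/z)$ pieces by one matrix product. This takes
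$$\tilde O\big(m_{\rm off}z+m_{\rm off}n_{\rm off}^{\omega-1}/z+n_{\rm off}^\omega\big)$$
time. Choosing $z=n_{\rm off}^{(\omega-1)/2}$ gives the preprocessing bound.

**Update.** Run Section 5.3, treating the vertices switched off as failed. Make each activated vertex an additional singleton interval, and regard it as exposed. Subtract both gadgets of each affected piece. The running time is unchanged, and every merge is still correct.

Claim B still holds for the on neighbours of a maximal piece $\gamma$, since we have only added merges. The second gadget joins the activated neighbours of $\gamma$ to each other. If some on neighbour of $\gamma$ survives, then some vertex of $A_\gamma$ survives, and the gadget joins the activated neighbours to it. So all neighbours of $\gamma$ that are on after the update are equivalent. The last paragraph of the proof of Lemma 6 now applies unchanged.

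**Query.** Proceed as in Section 5.5, with one change. If $\gamma$ has no surviving on neighbour, test each activated vertex for membership in $O_\gamma$, using a static dictionary. If one belongs to $O_\gamma$, it replaces the query vertex. Otherwise $\gamma$ is a whole component. This takes $O(d)$ time. ∎
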